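\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,semicolon,authoryear]{natbib}
\usepackage{xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mdm}{\texttt{mdm}\xspace}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Optimal Multiparameter Discrete Morse Approximations of Smooth Maps}
\author{Claude}
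\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many critical simplices a multiparameter discrete Morse function needs in order to approximate a generic smooth map $f:M\to\R^k$ within $\eps$. The answer is governed by the total mass $V(f)$ of an explicit measure on the Pareto set of $f$. For $k=2,3,4$, the least number of critical simplices is asymptotic to $V(f)\eps^{-1}$, $4V(f)\eps^{-2}$ and $24V(f)\eps^{-3}$, whatever the dimension of $M$. For every $k$, it is of order $V(f)\eps^{1-k}$, with explicit constants. When $k\le4$, we also prove that the critical values of all optimal approximations equidistribute on the Pareto front, and that the dimensions of the critical simplices recover the smooth index. The lower bounds are Morse inequalities of a new kind. They come from Boij--S\"oderberg theory and hold for every chain-level approximation of the multiparameter persistence of $f$.
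\end{abstract}

\maketitle

\section{Introduction}

The discrete Morse theory of \citet{Forman} replaces a cell complex by a smaller one spanned by critical cells, and it is a standard way to shorten the computation of persistent homology. For real-valued functions, its relation to the smooth theory is well understood. A smooth Morse function has a discrete counterpart, on a suitable triangulation, with the same number of critical points \citep{Gallais,Benedetti}. The size of the reduced complex is then dictated by the smooth function and not by the resolution.

In multiparameter persistence \citep{CZ}, a space is filtered by a map $f:M\to\R^k$. Critical points are replaced by the \emph{Pareto set} of \citet{Smale} and \citet{Wan}, which consists of the points where a convex combination of $df_1,\dots,df_k$ vanishes. It typically has dimension $k-1$. Its role in two-parameter persistence is described by \citet{CEF}, \citet{AB} and \citet{BK}.

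On the discrete side, Morse reductions of multifiltered complexes were designed by \citet{AKL}, \citet{AKLM} and \citet{SIDL}. The corresponding theory of multiparameter discrete Morse (\mdm) functions was developed by \citet*{BAK}. Experiments show clusters of critical simplices that resemble the Pareto set, and \citet{BAK} present their critical components as a first step toward a link with the smooth theory. Since then, \citet{Brouillette} has defined a Pareto set for discrete filtrations. The number of critical cells compatible with a \emph{fixed} discrete filtration has also been bounded in terms of its homology \citep{LS,GL}. To our knowledge, however, no theorem relates the number or the distribution of critical simplices to the smooth Pareto set, even for $k=2$.

This paper provides that link. Let $N_\eps(f)$ be the least number of critical simplices of a \mdm function, on any triangulation of a closed manifold $M$, that is within $\eps$ of $f$. Define
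\[
V(f)=\int\lambda_1\cdots\lambda_k\,\bigl|d(f_1-f_k)\wedge\dots\wedge d(f_{k-1}-f_k)\bigr|,
\]
where the integral is over the Pareto set and $\lambda$ gives the vanishing convex combination. We prove that, for generic $f$,
\[
\lim_{\eps\to0}\eps^{k-1}N_\eps(f)=
\begin{cases}V(f)&\text{if }k=2,\\ 4V(f)&\text{if }k=3,\\ 24V(f)&\text{if }k=4.\end{cases}
\]
In these cases, the critical values of every optimal family have a limit distribution, given by the integrand, and we compute the limiting proportion of critical simplices of each dimension. For $k\ge5$, we obtain the order of growth $V(f)\eps^{1-k}$ between two explicit constants, but not the existence of the limit. By contrast, we show that the usual max-extension on a uniform mesh of size $\eps$ can force $\eps^{-\dim M}$ critical simplices, up to a constant factor.

The lower bound holds for every multifiltered chain complex that is $\eps$-interleaved with that of $f$. It therefore limits all chain-level reduction methods. Its proof uses the supernatural bundles of \citet{ES}, paired with free complexes in the manner of \citet{EE}, with roots placed at the zeros of a Chebyshev polynomial. The upper bound is attained by corrugating the Pareto front into a periodic staircase. For $k=4$, the cubical staircase gives the constant $27$, and a different one is needed to reach $24$.

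Related questions have been studied in other settings. Approximating a set of Pareto \emph{optima} by few points is a classical covering problem \citep{PY,BF}. It accounts only for cells of dimension zero. Our formula has the same shape as those for best approximation of convex bodies by polytopes \citep{Gruber}. Approximation in an interleaving distance by finitely many elementary pieces is studied for Lagrangian submanifolds by \citet{ABC} and \citet{GVZ}, and size bounds for approximate Vietoris--Rips filtrations are given by \citet{McCabe}.

Section~\ref{sec:prelim} collects definitions and tools, and Section~\ref{sec:pareto} introduces the Pareto measure. The Morse inequalities are proved in Section~\ref{sec:lower} (Theorem~\ref{thm:lower}). Section~\ref{sec:discretize} turns smooth maps into \mdm functions, and Section~\ref{sec:upper} optimizes this construction (Theorem~\ref{thm:upper}). The main results, Theorems~\ref{thm:main} and~\ref{thm:law}, are deduced in Section~\ref{sec:main}. We end with open questions.

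\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed smooth manifold of dimension $n$, and
\[
k=m+1\ge2.
\]
We write $[k]=\{1,\dots,k\}$ and $\one=(1,\dots,1)$, and $\preceq$ is the coordinatewise order on $\R^k$. For $f:M\to\R^k$, we put $M_a=\{x\mid f(x)\preceq a\}$. Chains have coefficients in an arbitrary field $\F$.

\subsection{Multiparameter discrete Morse functions}

Let $K$ be a finite simplicial complex. A function $g:K\to\R^k$ is \mdm if $g(\alpha)$ and $g(\beta)$ are comparable whenever $\alpha$ is a facet of $\beta$, and if each simplex belongs to at most one such pair with $g(\beta)\preceq g(\alpha)$ \citep[Definition~4.1 and Proposition~4.3]{BAK}. These pairs form the \emph{gradient} of $g$, and the unpaired simplices are \emph{critical}. The sublevel complex $K(a)$ is generated by the simplices with $g(\sigma)\preceq a$.

\begin{defn}[Approximation]
An \emph{$\eps$-approximation} of $f:M\to\R^k$ is a triangulation $K$ of $M$, together with a \mdm function $g:K\to\R^k$, such that $\|g(\sigma)-f(x)\|_\infty\le\eps$ for all $\sigma\in K$ and $x\in\sigma$. We denote by $N_\eps(f)$ the least number of critical simplices of an $\eps$-approximation.
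\end{defn}

\subsection{Multifiltered chain complexes}

A \emph{multifiltered complex} is a chain complex $C$ with a homogeneous basis, whose elements are called \emph{cells}. Each cell has a \emph{grade} in $\R^k$, and for every $a$ the cells of grade $\preceq a$ span a subcomplex $C_a$. A linear map $C\to C'$ has \emph{shift} $\eps$ if it sends each $C_a$ into $C'_{a+\eps\one}$. The singular chains of $M$ form a multifiltered complex $S$, in which the grade of a simplex is the coordinatewise maximum of $f$ on it. Thus $S_a$ is the singular complex of $M_a$.

\begin{defn}[Domination]
A multifiltered complex $C$ \emph{$\eps$-dominates} $f$ if there are chain maps $S\to C\to S$ of shift $\eps$ whose composite is homotopic to the identity by a homotopy of shift $2\eps$.
\end{defn}

This is one half of an $\eps$-interleaving in the homotopy category.

\begin{lem}\label{lem:dominate}
If $g$ is an $\eps$-approximation of $f$, then $f$ is $\eps$-dominated by a complex whose cells are the critical simplices $\sigma$ of $g$, with grades $g(\sigma)$.
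\end{lem}

\begin{proof}
Let $\sigma^+$ be the larger simplex of the pair containing $\sigma$, with $\sigma^+=\sigma$ if $\sigma$ is critical. By \citet[Lemma~6.2]{BAK}, we have $\sigma\in K(a)$ exactly when $g(\sigma^+)\preceq a$. Give $\sigma$ the grade $g(\sigma^+)$. Paired simplices then have equal grades, so Morse reduction is a homotopy equivalence of shift $0$ \citep{AKL}.

The inclusion of simplicial chains into singular chains of $|K(a)|$ is a quasi-isomorphism for each $a$. Both sides are bounded below complexes of projective functors of $a$, so it is a homotopy equivalence natural in $a$. The inclusions $M_{a-\eps\one}\subseteq|K(a)|\subseteq M_{a+\eps\one}$ finish the proof.
\end{proof}

\subsection{Tame triangulations}

We call a set or a map \emph{tame} if it is globally subanalytic. We write $\searrow$ for a simplicial collapse and $\sd$ for barycentric subdivision. Two known results are needed.

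\begin{thm}[{\citealp[Theorems~2.1 and~2.2]{Shiota}}]\label{thm:shiota}
A compact tame set has a tame triangulation compatible with any finite family of compact tame subsets. Compact polyhedral pairs that are tamely homeomorphic are PL homeomorphic.
\end{thm}

\begin{thm}[{\citealp[Section~4]{AdB}}]\label{thm:adb}
If $L\searrow L'$ and $D$ is a linear subdivision of $L$, then $\sd D$ collapses onto its restriction to $|L'|$. If $D$ is a linear subdivision of a simplex, then $\sd D$ with one top-dimensional simplex removed collapses onto $\sd\partial D$.
\end{thm}

A compact tame pair is \emph{trivial} if it is tamely homeomorphic to a simplicial pair $(L,L')$ with $L\searrow L'$. It is a \emph{$q$-handle} if, instead, $L$ collapses onto a subcomplex consisting of $L'$ and exactly one more simplex, of dimension $q$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item If $B$ is compact and $\tau:B\to[0,\infty)$ is tame and continuous, then the pair $(\{(x,t)\mid 0\le t\le\tau(x)\},B\times0)$ is trivial.
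\item The pair $(D^q\times D^{n-q},\partial D^q\times D^{n-q})$ is a $q$-handle.
\item Let $\emptyset=M^0\subseteq\dots\subseteq M^N=M$ be compact tame sets. Suppose $M^l=M^{l-1}\cup A_l$, where each pair $(A_l,A_l\cap M^{l-1})$ is trivial or a handle. Then $M$ has a triangulation in which $M^l$ is obtained from $M^{l-1}$ by elementary expansions and, in the case of a $q$-handle, the addition of one $q$-simplex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be a simplexwise affine function on a complex $L$, with values $0$ or $1$ at the vertices. Triangulate the region under its graph by raising, one at a time, each vertex $v$ with $\chi(v)=1$ to a new vertex $v'$. Each step adds a cone with apex $v'$ over the star of $v$ in the current upper surface. It is undone by collapsing the pairs $(v'*\sigma,\,v'*v*\sigma)$, where $\sigma$ is empty or in the link of $v$. Both members of a pair project onto the same simplex of $L$. So for any subcomplex $L'$, the region collapses onto the union of $L$ and the part above $L'$.

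For (1), triangulate $B$ so that $\tau^{-1}(0)$ is a full subcomplex, choose $\chi$ with this zero set, and rescale $t$ by $\chi/\tau$. For (2), start from a $q$-simplex and its boundary, and apply the construction $n-q$ times with $\chi=1$.

For (3), take a tame triangulation of $M$ compatible with all the sets. By Theorem~\ref{thm:shiota}, each pair is PL homeomorphic to its simplicial model. Subdivide so that each of these homeomorphisms is a simplicial isomorphism onto a linear subdivision of the model. One more barycentric subdivision gives the claim, by Theorem~\ref{thm:adb}.
\end{proof}

\section{The Pareto measure}\label{sec:pareto}

\subsection{Generic maps}

Let $\Delta=\{\lambda\in\R^k\mid\lambda\succeq0,\ \lambda\cdot\one=1\}$. For nonempty $I\subseteq[k]$, let $\Delta_I$ be the face of vectors supported in $I$. For a smooth map $f:M\to\R^k$, put
\[
\Sigma=\{(x,\lambda)\in M\times\Delta\mid\lambda\cdot df_x=0\},\qquad\Sigma_I=\Sigma\cap(M\times\Delta_I).
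\]
The projection $\cP$ of $\Sigma$ to $M$ is the \emph{Pareto set}, and $f(\cP)$ is the \emph{Pareto front}. We also regard $f$ as a map on $\Sigma$.

\begin{defn}[Regular and generic maps]
The map $f$ is \emph{regular} if, for each $I$, the map $(x,\lambda)\mapsto\lambda\cdot df_x\in T^*M$, with $\lambda$ in the affine hull of $\Delta_I$, is transverse to the zero section along $\Sigma_I$. It is \emph{generic} if, in addition, $(x,\lambda)\mapsto(f(x),\lambda)$ is injective on $\Sigma$.
\end{defn}

For regular $f$, each $\Sigma_I$ is a compact manifold with corners of dimension $\card I-1$. Regularity is a local condition, and we also use it for maps defined on $\R^m$.

\begin{lem}
Generic maps are open and dense in $C^\infty(M,\R^k)$.
\end{lem}

\begin{proof}
Embed $M$ in a Euclidean space and add to $f$ a polynomial map of degree at most $3$. This varies the $1$-jets at any two distinct points freely. By parametric transversality, almost every such perturbation is regular. Almost every one is also generic, since a failure of injectivity imposes $2n+k$ independent conditions on a triple $(x,x',\lambda)$ with $2n+k-1$ parameters.

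Regularity is open by compactness. Suppose $f$ is regular and $(\xi,0)$ is tangent to $\Sigma$, with $df(\xi)=0$. Then $\xi$ is in the kernel of the Hessian of $\lambda\cdot f$, so it annihilates the image of the linearization of $\lambda\cdot df$. Regularity gives $\xi=0$. Thus $(f,\lambda)$ is an immersion of $\Sigma$, and its injectivity is an open condition.
\end{proof}

\subsection{Fold points}

Let $f$ be regular, and let $\pi(y)=(y_1-y_k,\dots,y_m-y_k)$. A point $(x,\lambda)\in\Sigma$ is a \emph{fold point} if all $\lambda_i$ are positive and $\pi\circ f:\Sigma\to\R^m$ is a local diffeomorphism there.

\begin{lem}\label{lem:fold}
Near a fold point there are coordinates $(u,z_-,z_+)\in\R^m\times\R^d\times\R^{n-m-d}$ on $M$ in which
\begin{equation}\label{eq:fold}
f=P(u)+\bigl(\|z_+\|^2-\|z_-\|^2\bigr)\one,\qquad\pi(P(u))=u.
\end{equation}
Over this chart, $\Sigma$ is given by $z_\pm=0$ and $\lambda=\lambda(u)$, where $\lambda(u)$ is a positive normal vector to the hypersurface $P$.
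\end{lem}

\begin{proof}
The map $u=\pi\circ f$ is a submersion at $x$, so it extends to coordinates $(u,z)$, in which $f=(u,0)+f_k\one$. The equations of $\Sigma$ become $\partial_zf_k=0$ and $\lambda_j=-\partial f_k/\partial u_j$ for $j\le m$. The fold condition says that $\partial_z^2f_k$ is nondegenerate. Now apply the Morse lemma with parameters.
\end{proof}

We call such coordinates a \emph{fold chart}. The integer $d$ is the \emph{index} of the fold point. It is the index of the Hessian of $\lambda\cdot f$ on $\ker df_x$.

\begin{defn}[Pareto measure]
The \emph{Pareto measure} of $f$ is the measure
\[
\mu=\lambda_1\cdots\lambda_k\,\bigl|d(f_1-f_k)\wedge\dots\wedge d(f_m-f_k)\bigr|
\]
on $\Sigma$. We put $V(f)=\mu(\Sigma)$, and we let $\mu_d$ be the restriction of $\mu$ to the fold points of index $d$.
\end{defn}

The measure $\mu$ is carried by the fold points, and it equals $\lambda_1\cdots\lambda_k\,du$ in a fold chart. So $V(f)>0$ exactly when a fold point exists. If $n\ge m$, this is an open and dense condition: for positive $\lambda$, a nondegenerate minimum of $\lambda\cdot f$ at which $df$ has rank $m$ is a fold point.

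On the hyperplane $\lambda\cdot y=0$, with $u=\pi(y)$, we have $y_j=u_j-\sum_{i\le m}\lambda_iu_i$. Hence
\begin{equation}\label{eq:jac}
dy_1\cdots dy_m=\lambda_k\,du,\qquad d(\lambda_1y_1)\cdots d(\lambda_my_m)=\lambda_1\cdots\lambda_k\,du.
\end{equation}
In particular, the measure $|df_1\wedge\dots\wedge df_m|$ on $\Sigma$ is also carried by the fold points.

\begin{lem}\label{lem:injective}
If $f$ is generic, then $\mu$-almost every point of $\Sigma$ is the only point of $\Sigma$ with its value.
\end{lem}

\begin{proof}
By Sard's theorem, the non-fold points have a null image under $\pi\circ f$. So they share their values with a $\mu$-null set only. Two distinct fold points with the same value have different normals $\lambda$, so their hypersurfaces meet transversally. Countably many fold charts cover all fold points, and the claim follows.
\end{proof}

\begin{ex}\label{ex:circle}
For the inclusion $S^1\hookrightarrow\R^2$, considered in \citet[Example~7.1]{BAK}, the Pareto set consists of two quarter circles, and
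\[
V=2\int_0^{\pi/2}\frac{\sin t\cos t}{\sin t+\cos t}\,dt=2-\sqrt2\log(1+\sqrt2)\approx0.754.
\]
\end{ex}

\section{Morse inequalities for the Pareto measure}\label{sec:lower}

At scale $\eps$, the front looks like a hyperplane, and crossing it attaches a cell. After sampling on a lattice, the resulting persistence module is a power of the maximal ideal of a polynomial ring. We first bound the size of a complex lying between two such powers.

\subsection{An inequality for free complexes}

Let $R=\F[x_1,\dots,x_k]$, with its $\N^k$-grading, and let $\fm=(x_1,\dots,x_k)$. We write $|\nu|=\sum\nu_i$. Let $A^\ell$ be the minimal free resolution of $\fm^\ell$. It is well known to be linear: it has length $m$, and its $j$th term is generated in total degree $\ell+j$. By the Koszul complex, it has at most $2^k$ generators in each multidegree.

Fix integers $\ell,w\ge1$ and $\ell=\zeta_0<\zeta_1<\dots<\zeta_m<\zeta_{m+1}=T$, where $T=\ell+w+k$. Put
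\[
W_j=\max_{\zeta_j\le t\le\zeta_{j+1}}\ \prod_{i=1}^m|t-\zeta_i|\qquad(0\le j\le m).
\]

\begin{lem}\label{lem:algebra}
Let $G$ be a complex of free $\N^k$-graded $R$-modules of finite total rank, generated in total degrees at most $T$. Suppose there are graded chain maps $A^{\ell+w+1}\to G\to A^\ell$ whose composite lifts the inclusion $\fm^{\ell+w+1}\subseteq\fm^\ell$. Let $n_j$ be the number of generators of $G_j$ whose multidegree has no zero coordinate. Then
\[
\sum_{j=0}^mW_jn_j\ge\ell^m-c\,\ell^{m-1},
\]
where $c$ depends only on $k$ and $w$.
\end{lem}

\begin{proof}
We use the construction of \citet[Section~6]{ES}. Let $Y=(\mathbb P^1_\F)^m$, with homogeneous coordinates $[p_i:q_i]$. The $k$ coefficients of the polynomial $\prod_i(p_i\xi+q_i)$ in $\xi$ are sections of $\mathcal O(1,\dots,1)$ with no common zero. Put
\[
\mathcal L_t=\mathcal O(\zeta_1-t-1,\dots,\zeta_m-t-1).
\]
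By the K\"unneth formula, the cohomology of $\mathcal L_t$ has total dimension $\prod_{i=1}^m|t-\zeta_i|$. It is concentrated in degree $\card\{i\in[m]\mid\zeta_i<t\}$.

Given a free graded complex $E$, replace each generator of total degree $t$ by $\mathcal L_t$, and replace the variables by the $k$ sections. Let $\mathcal H(E)$ be the zeroth hypercohomology of the resulting complex of vector bundles. This is a functor of $E$. Filtering by homological degree gives
\begin{equation}\label{eq:hyper}
\dim\mathcal H(E)\le\sum\dim H^j(Y,\mathcal L_t),
\end{equation}
with one term for each generator, of homological degree $j$ and total degree $t$. The augmented complex $A^\ell\to R$ is split exact locally away from the origin, so it remains exact on $Y$. The same holds for $A^{\ell+w+1}$. Therefore
\[
\mathcal H(A^{\ell+w+1})\xrightarrow{\ \cong\ }\mathcal H(A^\ell)\xrightarrow{\ \cong\ }H^0(Y,\mathcal L_0),
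\]
and these spaces have dimension $\zeta_1\cdots\zeta_m\ge\ell^m$.

The multidegrees $\nu$ that have a zero coordinate, or satisfy $|\nu|<\ell$, form a downset of $\N^k$. The generators of $E$ in this downset span a subcomplex $E'$, and graded maps respect these subcomplexes. The complex $(A^\ell)'$ has $O(\ell^{m-1})$ generators, and each contributes at most $(w+k)^m$ to \eqref{eq:hyper}. By the long exact sequence, the map
\[
\mathcal H(A^{\ell+w+1})\to\mathcal H\bigl(A^\ell/(A^\ell)'\bigr)
\]
has rank at least $\ell^m-c\,\ell^{m-1}$. It factors through $\mathcal H(G/G')$, whose dimension is at most $\sum_jW_jn_j$ by \eqref{eq:hyper}.
\end{proof}

\subsection{Cells near a fold point}

Keep $\ell$, $w$ and $\zeta$ fixed, and put $s=2\eps/w$. For a fold point $(x,\lambda)$ with value $y=f(x)$, consider the simplex
\[
\Omega_\eps(x)=\bigl\{v\in\R^k\ \big|\ v\succeq y-s(\ell+w/2)\one,\quad\lambda\cdot(v-y)\le s(w/2+k)\bigr\}.
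\]

\begin{prop}\label{prop:local}
Let $(x,\lambda)$ be a fold point of index $d$, and let $\eps$ be small enough in terms of $f,x,\ell,w$. Suppose a finite complex $C$ $\eps$-dominates $f$, and let $n_p$ be the number of its $p$-cells with grade in $\Omega_\eps(x)$. Then $\sum_jW_jn_{d+j}\ge\ell^m-c\,\ell^{m-1}$.
\end{prop}

\begin{proof}
Take a closed fold chart $B\times D_-\times D_+$ around $x=(u^0,0,0)$, where $D_\pm$ are discs of radius $\varrho$. Let $P_0$ be the affine approximation of $P$ at $u^0$. It parametrizes the hyperplane $\lambda\cdot(v-y)=0$. Since $\lambda$ is positive, we can shrink the ball $B$ so that, on $B$,
\begin{equation}\label{eq:confine}
\|P(u)-y\|_\infty\le\varrho^2/4,\qquad\max_i\,(P(u)-y)_i\ge c'\|u-u^0\|
\end{equation}
for some $c'>0$. Put $b=y-\frac12\varrho^2\one$. On the poset $\mathcal T=\{\nu\in\N^k\mid|\nu|\le T\}$, define
\[
a(\nu)_i=y_i+s(\nu_i/\lambda_i-\ell-w/2),\qquad\text{so that}\qquad\lambda\cdot(a(\nu)-y)=s(|\nu|-\ell)-\eps.
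\]
All $a(\nu)$ are within $O(\eps)$ of $y$, and they lie above $b$. We view graded $R$-modules as functors on $\mathcal T$. Domination gives chain maps, natural in $\nu$,
\begin{equation}\label{eq:sandwich}
S_{a(\nu)-\eps\one}/S_{b-\eps\one}\longrightarrow C_{a(\nu)}/C_b\longrightarrow S_{a(\nu)+\eps\one}/S_{b+\eps\one}.
\end{equation}
Their composite is homotopic to the map induced by inclusion. We now attach a map at each end.

\emph{The left end.} The set $B(\nu)=\{u\mid P_0(u)\preceq a(\nu)-(\eps+s/2)\one\}$ is convex and lies within $O(\eps)$ of $u^0$. It is nonempty exactly when $|\nu|\ge\ell+w+1$. The singular chains of $B(\nu)$ thus resolve $\fm^{\ell+w+1}$ on $\mathcal T$, so they receive an augmentation-preserving chain map from $A^{\ell+w+1}$. We have $P-P_0=O(\eps^2)$ on $B(\nu)$. Hence \eqref{eq:fold} and \eqref{eq:confine} give
\[
B(\nu)\times D_-\times0\subseteq M_{a(\nu)-\eps\one},\qquad B(\nu)\times\partial D_-\times0\subseteq M_{b-\eps\one}.
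\]
The cross product with a fundamental cycle of $(D_-,\partial D_-)$ now defines a chain map of degree $d$ from $A^{\ell+w+1}$ to the left term of \eqref{eq:sandwich}.

\emph{The right end.} Let $Z=B\times0\times D_+$. Choose $a^*=y+O(\eps)$ above all the points $a(\nu)+\eps\one$. By \eqref{eq:confine}, we have $\|u-u^0\|+\|z_+\|^2=O(\eps)$ on $Z\cap M_{a^*}$. So this compact set lies in the interior of the chart. By excision, $z_-$ pulls a generator of $H^d(\R^d,\R^d\setminus0)$ back to a class in $H^d(M_{a^*},M_{a^*}\setminus Z)$. Represent it by a cocycle $\theta$ that vanishes on simplices missing $Z$.

On $Z\cap M_{a^*}$ we have $\lambda\cdot(f-y)\ge-O(\eps^2)$. On $M_{a(\nu)+\eps\one}$ we have $\lambda\cdot(f-y)\le s(|\nu|-\ell)$. Thus $Z$ misses $M_{a(\nu)+\eps\one}$ when $|\nu|<\ell$. It also misses $M_{b+\eps\one}$. So $\theta$ defines a natural chain map from the right term of \eqref{eq:sandwich} to $\fm^\ell$, placed in degree $d$. With a suitable sign, $\theta$ takes the value $1$ on each disc $u\times D_-\times0$ with $u\in B(\nu)$.

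\emph{Conclusion.} The middle term of \eqref{eq:sandwich} is free on $\mathcal T$. It has one generator for each cell outside $C_b$ that belongs to some $C_{a(\nu)}$, placed at the least such $\nu$. After lowering homological degrees by $d$, it is the restriction of a free complex $G$ over $R$ generated in $\mathcal T$. The generators of $A^{\ell+w+1}$ also lie in $\mathcal T$. So we have constructed chain maps $A^{\ell+w+1}\to G\to\fm^\ell$ over $R$ that induce the inclusion of ideals. Since $G$ is free and bounded, the second map lifts to $A^\ell$. A generator of $G$ with no zero coordinate comes from a cell whose grade lies between $a(0)$ and some $a(\nu)$, hence in $\Omega_\eps(x)$. Lemma~\ref{lem:algebra} gives the result.
\end{proof}

\subsection{The inequalities}

For $-1=r_0<r_1<\dots<r_m<r_{m+1}=1$, define
\[
\omega_j(r)=\max_{r_j\le t\le r_{j+1}}\ \prod_{i=1}^m|t-r_i|.
\]
If $r_1,\dots,r_m$ are the zeros of the $m$th Chebyshev polynomial, then every $\omega_j(r)$ equals $2^{1-m}$. We put
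\[
a_m=2^{m-1}m!.
\]
Given complexes $C^\eps$, let $\kappa^\eps_p$ be the measure on $\R^k$ that places mass $\eps^m$ at the grade of each $p$-cell. Let $\kappa^\eps=\sum_p\kappa_p^\eps$.

\begin{thm}\label{thm:lower}
Let $f$ be generic, and let $C^\eps$ be finite complexes that $\eps$-dominate $f$. For every open set $O\subseteq\R^k$, every index $d$ and every $r$,
\begin{align}
\liminf_{\eps\to0}\ \sum_{j=0}^m\omega_j(r)\,\kappa^\eps_{d+j}(O)&\ge m!\,f_*\mu_d(O),\label{eq:refined}\\
\liminf_{\eps\to0}\ \kappa^\eps(O)&\ge a_m\,f_*\mu(O).\label{eq:total}
\end{align}
\end{thm}

\begin{proof}
First let $A$ be a compact set of fold points in one fold chart of index $d$, with $f(A)\subseteq O$. We identify its points with their coordinates $u$. For small $\eps$, all the sets $\Omega_\eps(u)$ with $u\in A$ lie in $O$.

We claim that, uniformly in $v\in\R^k$,
\begin{equation}\label{eq:overlap}
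\mu\{u\in A\mid v\in\Omega_\eps(u)\}\le(1+O(\eps))\,(sT)^m/m!.
\end{equation}
Put $v'=v+s(\ell+w/2)\one$. The condition on $u$ reads $P(u)\preceq v'$ and $\lambda(u)\cdot(v'-P(u))\le sT$. It confines $u$ to a set of diameter $O(\eps)$. Fix one such point $u^0$, and let $P_0$ be the affine approximation of $P$ there. Every other such point satisfies $P_0(u)\preceq v'+O(\eps^2)\one$. In the coordinates $\lambda_j(u^0)P_0(u)_j$, $j\le m$, this inequality defines a right simplex with legs of length at most $sT+O(\eps^2)$. Now \eqref{eq:jac} gives \eqref{eq:overlap}.

Integrate the inequality of Proposition~\ref{prop:local} over $A$. Fatou's lemma and \eqref{eq:overlap} yield
\[
\liminf_{\eps\to0}\sum_j(2/w)^mW_j\,\kappa^\eps_{d+j}(O)\ge m!\,\frac{\ell^m-c\,\ell^{m-1}}{T^m}\,\mu(A).
\]
For large $w$, take $\zeta_i=\ell+\lceil w(1+r_i)/2\rceil$ for $i\in[m]$. Then $W_j$ does not depend on $\ell$, and $(2/w)^mW_j\to\omega_j(r)>0$ as $w\to\infty$. Letting first $\ell$ and then $w$ tend to infinity, we obtain
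\begin{equation}\label{eq:onechart}
\liminf_{\eps\to0}\sum_j\omega_j(r)\,\kappa^\eps_{d+j}(O)\ge m!\,\mu(A).
\end{equation}

By Lemma~\ref{lem:injective}, finitely many such sets $A$, with pairwise disjoint images, carry all but an arbitrarily small part of $\mu(f^{-1}O)$. Choose disjoint neighborhoods of their images in $O$, and apply \eqref{eq:onechart} to each. Adding over the sets of index $d$ gives \eqref{eq:refined}. Adding over all the sets, with the Chebyshev zeros, gives \eqref{eq:total}.
\end{proof}

\section{Discretizing a smooth map}\label{sec:discretize}

We now construct approximations. The idea is to encode a map $h:M\to\R^k$, rounded to a grid, by one real-valued Morse function.

\subsection{Adapted Morse functions}

A \emph{grid} of step $\delta$ is a product $\mathcal G$ of sets $\mathcal G_i=c_i+\delta\Z$, $i\in[k]$. The \emph{$i$th wall} of $h$ is $h_i^{-1}(\mathcal G_i)$.

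\begin{defn}[Adapted function]
A Morse function $\Phi:M\to\R$ is \emph{adapted} to $(h,\mathcal G)$ if the following holds at each point $x$ lying on a wall. The convex hull of $d\Phi_x$ and of the covectors $(dh_i)_x$, for the walls through $x$, does not contain $0$.
\end{defn}

\begin{prop}\label{prop:adapted}
If $\Phi$ is adapted to $(h,\mathcal G)$, then $h$ has a $\delta$-approximation whose critical simplices are in bijection with the critical points of $\Phi$. They can be placed in any given neighborhood of those points.
\end{prop}

\begin{proof}
Realize $M$ as an analytic submanifold of a Euclidean space. Adaptedness is an open condition. So we may assume that $h$ and $\Phi$ are analytic, and that $\Phi$ has distinct critical values, at the cost of moving $h$ by less than $\delta/4$.

No critical point $p$ of $\Phi$ lies on a wall. Choose analytic coordinates around $p$, on a connected neighborhood meeting no wall, in which $\Phi=\Phi(p)-\|z_-\|^2+\|z_+\|^2$. A partition of unity gives a vector field $X$ with the following properties: $X\Phi<0$ away from the critical points, $Xh_i<0$ on the $i$th wall, and $X=(z_-,-z_+)$ near each $p$. Take $\eta>0$ so small that the intervals $[\Phi(p)-\eta,\Phi(p)+\eta]$ are disjoint and that
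\[
H_p=\{\|z_+\|^2\le\eta/2,\ \Phi\ge\Phi(p)-\eta\}
\]
is a compact subset of the open region where $X=(z_-,-z_+)$. Then $X\|z_+\|^2<0$ on the part of $H_p$ where $\|z_+\|^2=\eta/2$. Replace $X$ by a close analytic field. This keeps the last inequality, the inequalities on the walls, and the inequality $X\Phi<0$ outside $\bigcup_p\Int H_p$.

Order lexicographically the half-open cubes $Q=\prod_i(a_i-\delta,a_i]$, $a\in\mathcal G$, that meet $h(M)$. Let $U_Q$ be the preimage of the cubes up to and including $Q$, and let $U_Q^-$ be the preimage of those before $Q$. Both are finite unions of sets $\{h\preceq a\}$ with $a\in\mathcal G$. Between them, insert the sets
\[
U_Q^-\cup\bigl(U_Q\cap\{\Phi\le\Phi(p)\pm\eta\}\bigr),\qquad p\in h^{-1}(Q)\text{ critical},
\]
in increasing order. Right after the set with level $\Phi(p)-\eta$, insert its union with $H_p$. This gives compact tame sets $\emptyset=M^0\subseteq\dots\subseteq M^N=M$. By the strict inequalities above, the flow $\phi_t$ of $X$ sends each $M^l$ into its interior for $t>0$.

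At a step that adds $H_p$, the pair $(H_p,H_p\cap M^{l-1})$ is a handle, by Lemma~\ref{lem:tame}(2). At any other step, $X\Phi$ is negative and bounded away from $0$ on $M^l\setminus M^{l-1}$, so orbits cross this set in bounded time. For $x$ in the frontier $B$ of $M^{l-1}$, put
\[
\tau(x)=\max\{t\ge0\mid\phi_{-t}(x)\in M^l\}.
\]
This function is upper semicontinuous because $M^l$ is closed. It is lower semicontinuous because $\phi_{-t}(x)\in\Int M^l$ for $t<\tau(x)$. It is tame because the flow is analytic and the times are bounded. Each orbit meets $B$ at most once, so $(x,t)\mapsto\phi_{-t}(x)$ is a tame homeomorphism from $\{0\le t\le\tau(x)\}$ onto $M^l\setminus\Int M^{l-1}$. By Lemma~\ref{lem:tame}(1), this step adds a trivial pair.

Lemma~\ref{lem:tame}(3) now builds a triangulation $K$ by a sequence of moves. Each move is an elementary expansion, except for one move for each $p$, which adds a single simplex in $H_p$. Let $e(\sigma)$ be the number of the move that adds $\sigma$. Let $q(\sigma)$ be the center of the cube containing the image of the open simplex $\sigma$. Put
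\[
g(\sigma)=q(\sigma)+\eta' e(\sigma)\one,
\]
with $\eta'>0$ small. If $\alpha$ is a facet of $\beta$, then $q(\alpha)\preceq q(\beta)$ and $e(\alpha)\le e(\beta)$. So $g(\alpha)=g(\beta)$ when the two simplices are added together, and $g(\alpha)\precneqq g(\beta)$ otherwise. Hence $g$ is \mdm and has the required critical simplices. It is within $\delta$ of the original map $h$.
\end{proof}

\subsection{Counting critical points}

For $J\subseteq[m]$, write $h_J=(h_j)_{j\in J}$ and $dh_J=\bigwedge_{j\in J}dh_j$. For a regular map $h$, define
\[
E_\delta(h)=\sum_{J\subseteq[m]}\Bigl(\frac2\delta\Bigr)^{\card J}\int_{\Sigma_{J\cup\{k\}}}|dh_J|,
\]
where the manifolds $\Sigma_I$ are those of $h$. The term $J=\emptyset$ counts the critical points of $h_k$. We write $E_\delta(h;U)$ for the same sum restricted to the points $(x,\lambda)$ with $x\in U$.

\begin{lem}\label{lem:usc}
Let $h$ be regular over a compact set $U$, and let $h^i\to h$ in the $C^2$ topology near $U$. Then $h^i$ is regular over $U$ for large $i$, and $\limsup E_\delta(h^i;U)\le E_\delta(h;U)$.
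\end{lem}

\begin{proof}
Let $\lambda$ range over the affine hull of $\Delta_I$. Near $U\times\Delta_I$, the zero sets of $\lambda\cdot dh^i$ are cut transversally, and they converge in the $C^1$ sense to the zero set of $\lambda\cdot dh$. The densities converge uniformly, and $U\times\Delta_I$ is compact.
\end{proof}

\begin{prop}\label{prop:count}
A regular map $h:M\to\R^k$ has a $\delta$-approximation with at most $E_\delta(h)$ critical simplices. They can be placed in any given neighborhood of the Pareto set of $h$.
\end{prop}

\begin{proof}
Write $\mathcal G_I=\prod_{i\in I}\mathcal G_i$. By Sard's theorem, almost every $c\in[0,\delta)^k$ gives a grid with two properties.
\begin{enumerate}
\item For each nonempty $I\subseteq[k]$, the set $h_I(\Sigma_I)$ misses $\mathcal G_I$.
\item For each $J\subseteq[m]$, the points of $\mathcal G_J$ are regular values of $h_J$ on $\Sigma_{J\cup\{k\}}$, and they are not attained on its boundary.
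\end{enumerate}
Let $Z_J$ be the finite set of points of $\Sigma_{J\cup\{k\}}$ where $h_J\in\mathcal G_J$. By the area formula, the mean of $\card Z_J$ over $c$ is $\delta^{-\card J}\int|dh_J|$. We may therefore also arrange that
\[
\sum_J2^{\card J}\card Z_J\le E_\delta(h).
\]

On $Z_J$, the support of $\lambda$ is exactly $J\cup\{k\}$. Choose $\Lambda$ larger than all ratios $\lambda_j/\lambda_k$ on these sets. Let $\beta$ be a smooth function with support $[-1,1]$, such that $\beta(0)=1$ and $t\beta'(t)<0$ for $0<|t|<1$. For small $\eta>0$, define
\[
\Phi=h_k+\sum_{j=1}^m\rho_j\circ h_j,\qquad\text{where}\quad\rho_j'(t)=\Lambda\sum_{\gamma\in\mathcal G_j}\beta\Bigl(\frac{t-\gamma}\eta\Bigr).
\]
Every critical point of $\Phi$ is a Pareto point of $h$. By Proposition~\ref{prop:adapted}, it suffices to show that, for small $\eta$, the function $\Phi$ is adapted and has $\sum_J2^{\card J}\card Z_J$ critical points.

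Suppose the convex hull condition fails at points $x_\eta$, for a sequence $\eta\to0$. Pass to a subsequence along which the set $I\ne\emptyset$ of walls through $x_\eta$ is constant. We may also assume that the set $J$ of indices $j\le m$ with $h_j(x_\eta)$ within $\eta$ of $\mathcal G_j$ is constant. By (1), the coefficient of $d\Phi$ in the vanishing combination is positive. Expanding $d\Phi$ and normalizing gives points $(x_\eta,\lambda^\eta)\in\Sigma_{J\cup\{k\}}$, which accumulate at a point of $Z_J$. If $k\in I$, this contradicts (1) for $J\cup\{k\}$. Otherwise, $I$ contains some $j\le m$, and then $\lambda_j^\eta\ge\Lambda\lambda_k^\eta$. This contradicts the choice of $\Lambda$.

To count critical points, consider
\[
\widehat\Sigma=\Bigl\{(x,t)\in M\times\R^m\ \Big|\ dh_k+\sum_jt_j\,dh_j=0\text{ at }x\Bigr\}.
\]
It is cut transversally at its points with $t\succeq0$. The critical points of $\Phi$ correspond to the intersections of $\widehat\Sigma$ with the graph $t_j=\rho_j'(h_j(x))$. Nondegenerate critical points correspond to transverse intersections. As above, when $\eta\to0$ these intersections accumulate only at points of the sets $Z_J$, with $t_j=\lambda_j/\lambda_k$.

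Fix a point of $Z_J$, and let $\gamma$ be the value of $h_J$ there. By regularity and (2), the functions $h_j$ for $j\in J$ and $t_j$ for $j\notin J$ are local coordinates on $\widehat\Sigma$. For $j\in[m]\setminus J$, property (2) for $J\cup\{j\}$ shows that $h_j\notin\mathcal G_j$ at this point. So the $j$th equation is $t_j=0$. After substituting $h_J=\gamma+\eta\xi$, the other equations become
\[
t_j(\gamma+\eta\xi)=\Lambda\beta(\xi_j),\qquad j\in J.
\]
Since $0<t_j(\gamma)<\Lambda$, all nearby solutions have $|\xi_j|<1$. For $\eta=0$ there are exactly $2^{\card J}$ solutions, all nondegenerate. The same is therefore true for small $\eta$.
\end{proof}

\section{Corrugating the Pareto front}\label{sec:upper}

Proposition~\ref{prop:count} already gives $N_\eps(f)=O(\eps^{-m})$. To improve the constant, we first move $f$ by about $\eps$, so that most of its Pareto set breaks up into isolated points. We put
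\[
b_m=(8/9)^{\lfloor m/3\rfloor}\,m^m.
\]

\subsection{Periodic staircases}

Let $\iota(v)=(v_1,\dots,v_m,-v_1-\dots-v_m)$.

\begin{defn}[Staircase]\label{def:stair}
A \emph{staircase} consists of a smooth map $\Psi:\R^m\to\R^k$, a Morse function $\varphi$ and a vector field $X$ on $\R^m$, such that:
\begin{enumerate}
\item $\Psi-\iota$, $\varphi$ and $X$ are invariant under a lattice $\Gamma$;
\item $X\varphi<0$ away from the critical points of $\varphi$, and $X\Psi_i\le0$ for all $i$;
\item $\Psi$ is constant near each critical point of $\varphi$;
\item $\Psi_j$ is a nondecreasing function of $v_j$ alone for $j\le m$, and $\Psi_k$ is nonincreasing in each variable.
\end{enumerate}
It has \emph{width} $w$ if $0\le\one\cdot\Psi\le w$. Its \emph{density} is the number of critical points of $\varphi$ per unit volume.
\end{defn}

\begin{lem}\label{lem:stair}
There is a staircase of width $2$ and density $b_m$.
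\end{lem}

\begin{proof}
We begin with a general construction. Let $e:\Z^m\to\{0,1\}$ be periodic, and put $H(v)=e(v)-\sum_jv_j$. Extend $H$ multi-affinely on unit cubes. It is nonincreasing in each variable. Let $\rho$ be a smooth nondecreasing function that vanishes near $[-\frac12,0]$ and satisfies $\rho(t+1)=\rho(t)+1$. Define
\[
\Psi(v)=\Bigl(\rho(v_1),\dots,\rho(v_m),\ H\bigl(\rho(v_1-\tfrac12),\dots,\rho(v_m-\tfrac12)\bigr)\Bigr).
\]
We take $\rho$ flat at every point where its value is an integer, so that $\Psi$ is smooth. Let $\varphi_0$ be a $1$-periodic Morse function whose only critical points are minima on $\Z$ and maxima on $\Z+\frac12$, with $\varphi_0''=\pm1$ near them. Put $\varphi=\sum_j\varphi_0(v_j)$ and $X=-\nabla\varphi$.

When $v_j\in(0,\frac12)$, the flow decreases $v_j$, and $\rho(v_j-\frac12)$ stays constant. When $v_j\in(\frac12,1)$, it increases $v_j$, and $\rho(v_j)$ stays constant. So we have a staircase. Its critical points are the points $v-\frac12\one_J$, where $v\in\Z^m$, $J\subseteq[m]$, and $\one_J$ is the indicator vector. We denote them by $(v,J)$. At such a point,
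\[
\Psi=\bigl(v,H(v-\one_J)\bigr),\qquad\one\cdot\Psi=\card J+e(v-\one_J).
\]
We call the last number the \emph{height}. Since $\one\cdot\Psi$ is monotone along orbits, it lies between the extreme heights. For $m=1$ and $e=0$, we obtain width $1$ and density $2$.

Now let $m=3$. Put $e(v)=0$ if $v_1+2v_2+3v_3\equiv0$ or $1\pmod4$, and $e(v)=1$ otherwise. Take $\Gamma=4\Z^3$. The table below lists the sets $J$ by the height of $(v,J)$, for each residue of $v_1+2v_2+3v_3$.
\[
\begin{array}{c|ccccc}
\text{residue}\ \backslash\ \text{height}&0&1&2&3&4\\\hline
0&\emptyset&3&(1,13),\ (2,12)&23&123\\
1&\emptyset&1&(3,13),\ (2,23)&12&123\\
2&&(\emptyset,2),\ 1&(3,23)&12,\ (13,123)&\\
3&&(\emptyset,2),\ 3&(1,12)&23,\ (13,123)&
\end{array}
\]
We cancel the pairs in parentheses, working on the torus $\R^3/\Gamma$. The two points of a pair are joined by exactly one orbit. It is a segment, along which the stable and unstable manifolds are transverse. The two heights are equal, so the formula for $\Psi$ shows that $\Psi$ is constant near the closed segment.

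If an orbit runs from $(v,J)$ to a point $(v',J')$ of the same height, then $\Psi$ is constant along it. Hence $v'=v$ and $J'\subset J$. Order the critical points by height, then by $v$ in any way, and then as written in the table. Every orbit runs from a later point to an earlier one, and paired points are consecutive.

Make the critical values distinct by a small change of $\varphi$ that is constant near each critical point. Two consecutive critical values can be exchanged, keeping $X$, if no orbit joins the two points \citep[Theorem~4.1]{Milnor}. So we may assume that $\varphi$ realizes our order. By the cancellation theorem \citep[Theorem~5.4]{Milnor}, each pair can then be removed by changing $X$ only in an arbitrarily small neighborhood of its segment, and by changing $\varphi$ accordingly. Since $\Psi$ is constant in that neighborhood, we still have a staircase. It has width $4$ and density $(4+4+2+2)/4=3$.

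Dilating the source and the target by a factor $t$ multiplies the width by $t$ and the density by $t^{-m}$. For $m=3$, we thus get width $3$ and density $64/9$. Staircases in dimensions $m'$ and $m''$ also have a product, in dimension $m'+m''$. To form it, list their first $m'$ and $m''$ components, add their last components, add their Morse functions, and take the product field. Widths add and densities multiply. With $\lfloor m/3\rfloor$ factors of dimension $3$, and the others of dimension $1$, we obtain width $m$ and density $2^m(8/9)^{\lfloor m/3\rfloor}$. A dilation by $2/m$ finishes the proof.
\end{proof}

For positive $\lambda\in\Delta$, let $P_\lambda$ be the linear parametrization of the hyperplane $\lambda\cdot y=0$ with $\pi\circ P_\lambda=\mathrm{id}$. It is a regular map, with $\Sigma=\R^m\times\{\lambda\}$.

\begin{lem}\label{lem:tile}
For every $\eta>0$, there are a parallelepiped $\Pi\subset\R^m$ and a smooth map $\psi:\R^m\to\R^k$, supported in $\Int\Pi$, such that $\|\psi\|_\infty\le1+\eta$, the map $P_\lambda+\psi$ is regular, and
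\[
E_\eta(P_\lambda+\psi;\Pi)<(b_m+\eta)\,\lambda_1\cdots\lambda_k\vol\Pi.
\]
\end{lem}

\begin{proof}
Take the staircase of Lemma~\ref{lem:stair}, and let $D=\operatorname{diag}(1/\lambda_i)$. For small $t\ge0$, put
\[
Y_t=D\bigl((1-t)\Psi+t\iota\bigr)-\one.
\]
Then $|\lambda\cdot Y_t|\le1$. For $t>0$, we claim that $\vartheta=\pi\circ Y_t$ is a diffeomorphism of $\R^m$. Suppose $dY_t(\xi)=c\one$. By Definition~\ref{def:stair}(4), the first $m$ components show that each $\xi_j$ has the sign of $c$. The last component then has the opposite sign, so $c=0$ and $\xi=0$. Thus $\vartheta$ is a local diffeomorphism. It differs from the linear isomorphism $A=\pi D\iota$ by a periodic map, so it is proper, and the claim follows.

Every $y\in\R^k$ satisfies $y=P_\lambda(\pi y)+(\lambda\cdot y)\one$. So $Y_t\circ\vartheta^{-1}$ is within $1$ of $P_\lambda$. For small $t$, the map
\[
Y=(Y_0+t\varphi\one)\circ\vartheta^{-1}
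\]
is therefore within $1+\eta/2$ of $P_\lambda$. The difference $Y-P_\lambda$ is periodic under $A\Gamma$.

For any $\lambda'\in\Delta$, the function $\lambda'\cdot Y_0+t\varphi$ has negative derivative along $X$ away from the critical points of $\varphi$. Near those points, it equals $t\varphi$ plus a constant. Hence $Y$ is regular, with $\Sigma=Z\times\Delta$, where $Z$ is the image under $\vartheta$ of the critical set of $\varphi$. The forms $dY_J$ with $J\ne\emptyset$ vanish on $\Sigma$, so $E_\eta(Y;U)=\card(Z\cap U)$. By \eqref{eq:jac}, we have $|\det A|^{-1}=\lambda_1\cdots\lambda_k$. Thus $Z$ has density $b_m\lambda_1\cdots\lambda_k$.

It remains to cut off. Choose affine coordinates in which $A\Gamma$ acts as $\Z^m$ and $Z$ misses the boundary of the unit cube. Let $\chi:\R\to[0,1]$ be smooth, with zero set $(-\infty,\frac13]$, and equal to $1$ on $[\frac23,\infty)$. For an integer $N\ge3$, put
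\[
\Pi=[0,N]^m,\qquad\chi_N(u)=\prod_j\chi(u_j)\chi(N-u_j),\qquad\psi=\chi_N\cdot(Y+q\one-P_\lambda).
\]
Here $q$ is a linear combination of the functions $\sin2\pi u_j$ and $\cos2\pi u_j$. Where $\chi_N>0$, varying $q$ varies $d(\chi_Nq)$ freely. Where $\chi_N=0$, the map $\psi$ vanishes to infinite order. By parametric transversality, for almost every $q$ the map $P_\lambda+\psi$ is regular for all $N$.

Fix such a $q$, small enough that $\|\psi\|_\infty\le1+\eta$. By Lemma~\ref{lem:usc}, we may also assume that each of the $(N-2)^m$ inner unit cubes contributes to $E_\eta$ at most $(b_m+\eta/2)\lambda_1\cdots\lambda_k$ times its volume. Near the other $O(N^{m-1})$ cubes, the map $P_\lambda+\psi$ takes, up to translations, at most $3^m$ forms. These forms do not depend on $N$, so each of these cubes contributes $O(1)$. It suffices to take $N$ large.
\end{proof}

\subsection{The upper bound}

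\begin{thm}\label{thm:upper}
A regular map $f$ has $\eps$-approximations with at most $(b_mV(f)+o(1))\eps^{-m}$ critical simplices. For each $\eps$, these can be placed in any given neighborhood of the Pareto set $\cP$.
\end{thm}

\begin{proof}
Fix $\eta>0$. Consider a fold point $(x,\lambda)$ and a fold chart around it. Let $\Pi$ and $\psi$ be given by Lemma~\ref{lem:tile}, translated so that $0\in\Pi$. At this point we have $dP=P_\lambda$. So if $u'$ is nearby and $\eps$ is small, the map
\[
u\mapsto\eps^{-1}\bigl(P(u'+\eps u)-P(u')\bigr)
\]
is $C^2$-close to $P_\lambda$ near $\Pi$. The quantity $E_\delta$ is unchanged by reparametrizations of the source and translations of the target, and $E_{\eta\eps}(\eps h)=E_\eta(h)$. By Lemma~\ref{lem:usc}, the fold point has a neighborhood $U$ in $\Sigma$ with the following property. For small $\eps$ and each tile $\Pi'=u'+\eps\Pi\subseteq U$, the map $P(u)+\eps\psi((u-u')/\eps)$ is regular over $\Pi'$, and its value of $E_{\eta\eps}$ on $\Pi'$ is at most
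\begin{equation}\label{eq:pertile}
(b_m+\eta)\,\eps^{-m}\mu(\Pi').
\end{equation}

Choose finitely many disjoint compact sets $A_i\subset\Sigma$, each inside such a neighborhood $U_i$, so that
\begin{equation}\label{eq:rest}
(2/\eta)^m\int_{\Sigma\setminus\bigcup A_i}|df_{[m]}|\le\eta.
\end{equation}
This is possible because the fold points carry this measure. By Lemma~\ref{lem:fold}, the sets $A_i$ project to disjoint subsets of $M$. Choose neighborhoods $B_i\times D_i$ of these projections, with disjoint compact closures in the fold charts. Here $B_i\subseteq U_i$, and $D_i$ is a disc in the variable $z=(z_-,z_+)$.

Tile $\R^m$ by translates of $\eps\Pi_i$, and keep the tiles contained in $B_i$. For small $\eps$, they cover $A_i$. Let $\psi_i^\eps$ be the sum of the maps $\eps\psi_i((u-u')/\eps)$ over these tiles. Let $\chi_i:D_i\to[0,1]$ be a cutoff function equal to $1$ near $0$. Define
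\[
f^\eps=f+\sum_i\chi_i(z)\psi_i^\eps(u),\qquad\text{so that}\qquad\|f^\eps-f\|_\infty\le(1+\eta)\eps.
\]

For any $\lambda'\in\Delta$, in the $i$th chart we have
\[
\partial_z(\lambda'\cdot f^\eps)=(-2z_-,2z_+)+(\lambda'\cdot\psi_i^\eps)\,d\chi_i.
\]
For small $\eps$, this vanishes only at $z=0$. So the Pareto set of $f^\eps$ is contained in $\cP$. Near $z=0$, we have $f^\eps=P+\psi_i^\eps+(\|z_+\|^2-\|z_-\|^2)\one$. Hence $f^\eps$ is regular over each tile, and the contribution of the tile to $E_{\eta\eps}$ is bounded by \eqref{eq:pertile}. Near all its other Pareto points, $f^\eps$ equals $f$. There the term $J=[m]$ is controlled by \eqref{eq:rest}, and the other terms are $O(\eps^{1-m})$. Thus $f^\eps$ is regular, and
\[
\eps^mE_{\eta\eps}(f^\eps)\le(b_m+\eta)V(f)+\eta+O(\eps).
\]
Proposition~\ref{prop:count} gives an $\eta\eps$-approximation of $f^\eps$ with at most $E_{\eta\eps}(f^\eps)$ critical simplices, as close to $\cP$ as desired. It is a $(1+2\eta)\eps$-approximation of $f$. Since $\eta$ is arbitrary, the theorem follows.
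\end{proof}

\section{Optimal approximations}\label{sec:main}

\subsection{The number of critical simplices}

We have $a_1=b_1=1$, $a_2=b_2=4$ and $a_3=b_3=24$. Lemma~\ref{lem:dominate} and Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore give our main result.

\begin{thm}\label{thm:main}
Let $f:M\to\R^k$ be a generic smooth map on a closed manifold, and let $m=k-1\ge1$. Then
\[
2^{m-1}m!\,V(f)\le\liminf_{\eps\to0}\eps^mN_\eps(f)\le\limsup_{\eps\to0}\eps^mN_\eps(f)\le(8/9)^{\lfloor m/3\rfloor}m^m\,V(f).
\]
For $k=2,3,4$, the limit exists and equals $V(f)$, $4V(f)$ and $24V(f)$, respectively. The same statements hold for the least number of cells of a complex that $\eps$-dominates $f$, over any field.
\end{thm}

So for $k\le4$, no chain-level approximation is asymptotically smaller than the best \mdm function. For the circle of Example~\ref{ex:circle}, about $0.754/\eps$ critical simplices are necessary and sufficient.

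\subsection{Their positions and dimensions}

Let $k\le4$. We call a family of $\eps$-approximations $g_\eps$ \emph{optimal} if it has $(a_mV(f)+o(1))\eps^{-m}$ critical simplices. As before, $\kappa_p^\eps$ places mass $\eps^m$ at the value of each critical $p$-simplex. Put
\[
\varpi_0=\varpi_m=\frac1{2m},\qquad\varpi_j=\frac1m\quad(0<j<m).
\]

\begin{thm}\label{thm:law}
Let $f$ be generic and $k\le4$. Every optimal family satisfies
\[
\kappa_p^\eps\longrightarrow a_m\sum_{j=0}^m\varpi_j\,f_*\mu_{p-j}\qquad\text{weakly, for each }p.
\]
Moreover, there are optimal families whose critical simplices lie within $o(1)$ of $\cP$. For any such family, place mass $\eps^m$ at one point of each critical $p$-simplex. These measures converge weakly to the projection to $M$ of $a_m\sum_j\varpi_j\mu_{p-j}$.
\end{thm}

\begin{proof}
The measures $\kappa_p^\eps$ have bounded masses and supports. Let $(\kappa_p)_p$ be a subsequential limit. Apply Theorem~\ref{thm:lower} to shrinking neighborhoods of compact sets. This gives the inequalities of measures
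\[
\sum_p\kappa_p\ge a_mf_*\mu,\qquad\sum_j\omega_j(r)\,\kappa_{d+j}\ge m!\,f_*\mu_d.
\]
The first is an equality, since the total masses agree. By Lemma~\ref{lem:injective}, the measures $f_*\mu_d$ are mutually singular. Fix $d$, and let $a_m\gamma_p$ be the density of $\kappa_p$ with respect to $f_*\mu$. Then, at $f_*\mu_d$-almost every point,
\[
\sum_p\gamma_p=1,\qquad\sum_{j=0}^m2^{m-1}\omega_j(r)\,\gamma_{d+j}\ge1.
\]
The inequality holds for all rational $r$ at once, and hence for all $r$ by continuity. At the Chebyshev zeros, it forces $\gamma_p=0$ outside $d\le p\le d+m$, and it is then an equality.

Now add $\eta q$ to the monic Chebyshev polynomial, where $\deg q<m$ and $\eta$ is small, of either sign. The roots $r$ remain simple and in $(-1,1)$. On the $j$th interval, the modulus of the Chebyshev polynomial has its unique maximum at $t_j=-\cos(j\pi/m)$. So
\[
\omega_j(r)=2^{1-m}+\eta(-1)^{m-j}q(t_j)+o(\eta).
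\]
It follows that $\sum_j(-1)^j\gamma_{d+j}\,q(t_j)=0$ for every $q$ of degree less than $m$. By the Vandermonde determinant, this determines $(\gamma_{d+j})_j$ up to a scalar. The vector $(\varpi_j)_j$ is a solution, since $\sum_j(-1)^j\varpi_j\cos(ij\pi/m)=0$ for $0\le i<m$. Both vectors have sum $1$, so $\gamma_{d+j}=\varpi_j$. This proves the first assertion.

The families in the second assertion exist by Theorem~\ref{thm:upper}. Any subsequential limit of their measures on $M$ is carried by $\cP$, and its image under $f$ is $\kappa_p$. By Lemma~\ref{lem:injective}, $\kappa_p$-almost every value has a single preimage in $\cP$. This identifies the limit.
\end{proof}

In particular, let $V_f(t)=\sum_d\mu_d(\Sigma)t^d$. For an optimal family, the rescaled Morse polynomial $\eps^{k-1}\sum_{\sigma\text{ critical}}t^{\dim\sigma}$ converges to
\[
\tfrac12(1+t)\,V_f(t),\qquad(1+t)^2\,V_f(t),\qquad4(1+2t+2t^2+t^3)\,V_f(t)
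\]
for $k=2,3,4$, respectively. So the discrete counts recover the weighted volume of the smooth Pareto set in each index.

\subsection{Comparison with the max-extension}

The algorithms of \citet{AKLM} and \citet{SIDL} give each simplex the coordinatewise maximum of the values of $f$ at its vertices. They pair only simplices with equal values. The next observation shows that the resulting critical simplices need not concentrate on the Pareto set.

\begin{prop}
Let $(x,\lambda)\in\Sigma$ with $\lambda$ positive. Consider triangulations with mesh tending to $0$, whose edges near $x$ are straight in a fixed chart. Suppose that the directions of these edges lie in a fixed closed set of unit vectors disjoint from $\ker df_x$. Then $x$ has a neighborhood $U$ such that, on all fine enough meshes, every vertex in $U$ is critical for every gradient compatible with the max-extension.
\end{prop}

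\begin{proof}
For each allowed direction $\xi$, we have $\lambda\cdot df_x(\xi)=0$ and $df_x(\xi)\ne0$. So $df_x(\xi)$ has both a positive and a negative coordinate. By compactness, this remains true, with a uniform margin, on a neighborhood of $x$. The endpoints of each edge in that neighborhood thus have incomparable values. The value of the edge then differs from both, so neither endpoint can be paired with it.
\end{proof}

On a uniform mesh of size $\eps$ satisfying this hypothesis, the error is $O(\eps)$ and the number of critical simplices is of order $\eps^{-n}$. By Theorem~\ref{thm:main}, the same accuracy can be reached with $O(\eps^{1-k})$ of them.

\section{Conclusion and future work}

The Pareto measure plays the role, for vector-valued functions, that the number of critical points plays in classical Morse theory. It bounds from below the size of every chain-level approximation. For at most four parameters, \mdm functions attain this bound, and the critical simplices of optimal functions recover the measure index by index.

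Three questions remain open. First, for $k\ge5$ we do not know whether $\eps^{k-1}N_\eps(f)$ converges. For $k=5$, our constants are $192$ and $2048/9$. Second, our construction does not control the total size of the triangulation. It would be useful to have an algorithm that reaches $O(\eps^{1-k})$ critical cells from sampled data. Finally, our lower bound uses maps of chain complexes. We do not know whether it survives when only the homology modules are required to be interleaved.

\end{document}
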